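\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{exa}[theorem]{Example}
\newtheorem{introrem}[introtheorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\sW}{\mathcal W}
\newcommand{\Vx}{\mathsf V}
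\newcommand{\Ed}{\mathsf E}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Bare}{\mathsf{Bare}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Quadratic Donaldson-Thomas invariants in all curve classes]
{Quadratic Donaldson-Thomas invariants of $(\P^1)^3$ in all curve classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine and Viergever showed that the quadratic Donaldson-Thomas invariants of the Hilbert schemes of points of $(\P^1)^3$ have generating series $M(q^2)^{-8}$, modulo torsion in the Witt ring. We extend this to Hilbert schemes of curves of every degree, with arbitrary tautological insertions, in $W(k)$ itself, for every perfect field $k$ of characteristic $\neq2$. Each invariant is an integer. Up to an explicit sign, it equals a classical relative Donaldson-Thomas invariant whose boundary condition is the real locus of a Hilbert scheme of points of $\P^1\times\P^1$. For point insertions, the generating series is $M(q^2)^{-8}$ times a palindromic Laurent polynomial, obtained by contracting four capped vertices.
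\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Donaldson-Thomas (DT) invariants of a smooth projective complex threefold are integrals over the virtual classes of its Hilbert schemes of points and curves \cite{Th}. Maulik, Nekrasov, Okounkov and Pandharipande \cite{MNOP1,MNOP2} showed that, for a toric threefold, the Hilbert schemes of points contribute a power of $M(-q)$, where $M(q)=\prod_{n\ge1}(1-q^n)^{-n}$. They predicted that in a non-zero curve class the series with primary insertions is this power times a rational function. For toric threefolds this was proved in \cite{MOOP}.

Levine's motivic virtual class \cite{L1} and his orientation of the Hilbert scheme of points on a spin threefold \cite{L4} give quadratic DT invariants $\tilde I_n$ in the Witt ring $W(k)$. Viergever \cite{V} computed those of $\P^3_\R$ for $n\le6$. The main theorem of Levine and Viergever \cite[Theorem 1]{LV} states that for $X=(\P^1)^3$,
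\begin{equation}\label{eq:LV}\tag{I.1}
\sum_{n\ge0}\tilde I_nq^n=M(q^2)^{-8}\quad\text{in }(W(k)\otimes\Q)[[q]].
\end{equation}
This concerns only the curve class $0$, and it is empty in positive characteristic. Here we remove both restrictions.

Let $\sM_{n,\beta}$ be the Hilbert scheme of subschemes $Z\subset X$ of dimension at most one, with $\chi(\sO_Z)=n$ and multidegree $\beta=(\beta_1,\beta_2,\beta_3)$. Its virtual dimension is $2|\beta|$, where $|\beta|=\sum\beta_i$. We orient its obstruction theory in \S\ref{sec:def}. A class $A\in K_0(X)$ gives a tautological class $\tau(A)\in K_0(\sM_{n,\beta})$ with fibres $R\Gamma(X,\sO_Z\otimes A)$. An \emph{insertion} is an integer polynomial $\gamma$ in the Pontryagin classes $p_i(\tau(A))$, where $p_i$ has degree $4i$. These are the analogues of descendents in Witt sheaf cohomology. An insertion of degree $2|\beta|$ gives an invariant
\[
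\tilde I_{n,\beta}(\gamma)=\deg_k\bigl(\gamma\cap[\sM_{n,\beta}]^\vir\bigr)\in W(k).
\]

We express these through classical invariants. Write $X=S\times\P^1$ with $S=\P^1\times\P^1$, and let $S_0,S_\infty$ be two fibres of $X_\C\to\P^1_\C$. Let $\sN_{m,\alpha}$ be the complex moduli space of ideal sheaves on $X_\C$ relative to $S_\infty$, with Euler characteristic $m$ and class $\alpha$ \cite{MNOP2,LW}. It has a boundary map $\ev\colon\sN_{m,\alpha}\to\Hilb^{\alpha_3}(S)$. A class $B\in K_0(S)$ gives three tautological classes on $\sN_{m,\alpha}$:
\begin{itemize}
\item $\tau(B)$, obtained by pulling $B$ back from $S$;
\item $\tau_0(B)$, obtained by placing $B$ on $S_0$;
\item $\tau_\infty(B)$, the pullback by $\ev$ of the tautological class of $B$.
\end{itemize}
Each $A\in K_0(X)$ is uniquely of the form $B\boxtimes\sO+B'\boxtimes\sO_{\mathrm{pt}}$. Put
\[
\tau^\flat(A)=2\tau(B)-\tau_\infty(B)+\tau_0(B'),
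\]
and let $\gamma^\flat\in H^*(\sN_{m,\alpha},\Q)$ be obtained from $\gamma$ by the substitution
\[
\sum_ip_i(\tau(A))\longmapsto\exp\Bigl(\sum_{j\ge1}(-1)^{j-1}(2j-1)!\,\ch_{2j}\tau^\flat(A)\Bigr).
\]
For even $d$, give the manifold $\Hilb^d(S)(\R)$ the orientation which, at a disjoint union $\xi\sqcup\bar\xi$, is the complex orientation of the deformations of $\xi$.

\begin{introtheorem}\label{thm:main}
Let $k$ be a perfect field of characteristic $\neq2$, and let $\gamma$ be an insertion of degree $2|\beta|$.
\begin{enumerate}
\item If one of $n,\beta_1,\beta_2,\beta_3$ is odd, then $\tilde I_{n,\beta}(\gamma)=0$ in $W(k)$.
\item Otherwise put $d=\beta_3$, $m=(n+d)/2$ and $\alpha=(\beta_1/2,\beta_2/2,d)$. Then
\[
(-1)^{n/2}\int_{\Hilb^d(S)(\R)}\ev_*\bigl(\gamma^\flat\cap[\sN_{m,\alpha}]^\vir\bigr)
\]
is an integer, and its image in $W(k)$ is $\tilde I_{n,\beta}(\gamma)$.
\end{enumerate}
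\end{introtheorem}

The degree zero series of the pair $(X,S_\infty)$ is $M(-y)^{-8}$ \cite{MNOP2}. So the case $\beta=0$, $\gamma=1$ is formula \eqref{eq:LV}, now in $W(k)[[q]]$. The general formula is the one suggested by degenerating the third factor of $X$ to a pair of conjugate lines, although we do not argue in that way. Theorem~\ref{thm:vertex} gives the same integers as explicit finite sums over quadruples of three-dimensional partitions.

The simplest insertion is $\wp=-p_1(\tau(\sO_x))$, for a rational point $x$. Over $\R$ it is, up to sign, the condition of passing through a pair of conjugate points.

\begin{introtheorem}\label{thm:points}
Let $k$ be as above and let $\beta_1,\beta_2,\beta_3$ be even. Then
\[
\sum_n\tilde I_{n,\beta}(\wp^{|\beta|/2})\,q^n=M(q^2)^{-8}\,R_\beta(q)\quad\text{in }W(k)((q)),
\]
where $R_\beta\in\Z[q^2,q^{-2}]$ is given by \eqref{eq:R} and satisfies $R_\beta(q^{-1})=q^{-2|\beta|}R_\beta(q)$.
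\end{introtheorem}

For example, $R_0=1$, $R_{(2,0,0)}=q^2$ and
\[
R_{(2,2,2)}=1-2q^2-q^4+10q^6-q^8-2q^{10}+q^{12}.
\]

The proof of Theorem~\ref{thm:main} has three steps. In \S\ref{sec:real} we work over $\Z$ and reduce to the real locus. This adapts the method of Bachmann and Wickelgren \cite{BW} for Euler numbers.

In \S\ref{sec:vertex} we localize with respect to a compact torus. As in \cite{LV}, the eight vertices of $X$ form four conjugate pairs. A fixed curve, however, need not be a disjoint union of two conjugate halves, and the sign of its contribution becomes a global question. We answer it in Proposition~\ref{prop:sign}. Sums over half of a toric graph occur in real Gromov-Witten theory \cite{GZ} and in the real topological vertex \cite{KPW}. Krefl \cite{Kr} defines real DT invariants of local Calabi-Yau threefolds by such sums, with signs chosen by hand.

In \S\ref{sec:proof} we pass to relative invariants by comparing degrees in one equivariant parameter. This step is modelled on the rigidity arguments of \cite{O} and on the use of descendents to span the Fock space in \cite{PP}. Theorem~\ref{thm:points} is proved in \S\ref{sec:points}, using results on the capped vertex from \cite{MOOP,MR}.

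\begin{introrem}
For insertions other than powers of $\wp$, Theorem~\ref{thm:main} reduces the question of rationality to the classical one for $(X,S_\infty)$, which we do not address. Nor do we treat $\P^3$, where the fixed points are not isolated. The blow-ups studied in \cite[\S5]{LV} do not have quadratic invariants in all curve classes: the lines in an exceptional plane form an unobstructed $\P^2$, whose canonical bundle is not a square.
\end{introrem}

\noindent{\bf Notation.} Throughout, $X=(\P^1)^3$, with hyperplane classes $H_1,H_2,H_3$, and $k$ is a perfect field of characteristic $\ne2$. Duals and tensor products are derived. We call $(n,\beta)$ \emph{even} if $n$ and all $\beta_i$ are even.

Determinants are those of Knudsen and Mumford. A perfect complex $V$ of $\C$-vector spaces, regarded as a real complex, has a \emph{complex orientation} of its determinant. This is compatible with $\C$-linear quasi-isomorphisms and exact triangles. Conjugating the complex structure multiplies it by $(-1)^{\rk_\C V}$.

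\section{Quadratic Donaldson-Thomas invariants of curves}\label{sec:def}

\subsection{The obstruction theory}
We work over $\Z$ and write $\sM=\sM_{n,\beta}$. Let $\pi\colon\sM\times X\to\sM$ be the projection, $\sI$ the universal ideal sheaf, and $F=\sO/\sI$. Put
\[
\sH=\operatorname{Cone}\bigl(\sO\to R\mathcal{H}om(\sI,\sI)\bigr)[1],\qquad\T=R\pi_*\sH.
\]
A flat deformation of an ideal sheaf $I$ in $\sM$ embeds in its determinant with flat cokernel. Hence $\sM$ is the truncation of an open part of the derived stack of perfect complexes on $X$ \cite{TV}, rigidified by trivializing the determinant at a point. This gives an $\mathrm{SL}_2^3$-equivariant obstruction theory $\T^\vee\to\mathbb L_{\sM/\Z}$, compatible with base change, which over $\C$ is the usual one \cite{STV}. It is perfect, because $I$ is simple and $\Ext^3(I,I)=\Hom(I,I\otimes K_X)^\vee=0$. Its rank is $2|\beta|$.

The triangle $\sI\to\sO\to F$ gives $\sH$ a natural filtration with graded pieces
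\begin{equation}\label{eq:pieces}
F,\qquad F^\vee\otimes F[1],\qquad F^\vee[2].
\end{equation}

\subsection{The orientation}
An \emph{orientation} of a line bundle is an isomorphism with the square of a line bundle.

\begin{constr}\label{constr:or}
For $J\subset\{1,2,3\}$ put $P_J=\sO(-\sum_{i\in J}H_i)$ and
\[
V_J=R\pi_*(F\otimes P_J),\qquad V'_J=R\pi_*(F^\vee\otimes P_J).
\]
Their ranks $v_J,v'_J$ depend only on $(n,\beta)$. We use three standard facts, in which $P$ is any line bundle on $X$.
\begin{enumerate}
\item[(a)] The Koszul resolution of the diagonal of $X$ filters $R\pi_*(F^\vee\otimes F)$ with graded pieces $V'_J\otimes V_J[|J|]$.
\item[(b)] Serre duality gives $R\pi_*(F^\vee\otimes P)\cong R\pi_*(F\otimes P^{-1}\otimes K_X)^\vee[-3]$.
\item[(c)] The Euler sequence $0\to P(-2H_i)\to P(-H_i)^{\oplus2}\to P\to0$ orients $\det R\pi_*(F\otimes P)\otimes\det R\pi_*(F\otimes P(-2H_i))$.
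\end{enumerate}
Since $K_X$ is a square, (b) and (c) orient $\det V'_J\otimes\det V_J$ and show that $v'_J\equiv v_J\bmod2$. Consider the isomorphism
\begin{equation}\label{eq:dettensor}
\det(V'_J\otimes V_J)\cong(\det V'_J)^{v_J}\otimes(\det V_J)^{v'_J}.
\end{equation}
If the ranks are odd, the right side is oriented by what we have just said. If they are even, it is visibly a square. In that case we take \eqref{eq:dettensor} to be the isomorphism compatible with exact triangles in $V_J$; it comes from writing $V'_J\otimes\sO^a$ as a sum of $a$ copies of $V'_J$.

By \eqref{eq:pieces},
\[
\det\T\cong\det V_\emptyset\otimes\det V'_\emptyset\otimes\det R\pi_*(F^\vee\otimes F)^{-1},
\]
so (a) now gives an orientation of $\det\T$ over $\Z$.
\end{constr}

We fix its overall sign by looking at real points. Let $\nu\colon X_\C\to X_\R$ be the projection. A \emph{complex filtration} of a complex on $X_\R$ is a finite filtration whose graded pieces are identified with complexes $\nu_*G_j$. It orients the determinant of $R\Gamma$, by the complex orientations of the $R\Gamma(G_j)$. Its \emph{class} is $\sum[G_j]$.

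Let $Z\in\sM(\R)$, and suppose $F=\sO_Z$ has a complex filtration of class $g$. Then $f=[F_\C]$ equals $g+\bar g$, so $(n,\beta)$ is even. The filtration induces complex filtrations of $F^\vee$ and of $A\otimes F$, for every real complex $A$. Taking $A=F^\vee$ and using \eqref{eq:pieces}, we get a complex filtration of $\sH_Z$, of class
\begin{equation}\label{eq:h}
h=g+g^\vee-f^\vee g.
\end{equation}
Let $o_\C$ be the resulting orientation of the real line $\det\T_Z$.

\begin{lem}\label{lem:or}
The orientation of Construction~\ref{constr:or} at $Z$ differs from $o_\C$ by a sign that depends only on $(n,\beta)$.
\end{lem}

\begin{proof}
We follow $o_\C$ through the construction. All complexes involved have even real rank, so reordering factors produces no signs.

The triangles in (a) and (c) are functorial in $F$; in (a) we mean the second factor. They therefore respect the filtrations and are $\C$-linear on graded pieces. Hence they preserve complex orientations. In (c), the complex orientation of $V\oplus V$ is the positive orientation of $(\det V)^2$.

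It remains to consider the isomorphism $\det(V^\vee[-3])\cong\det V$ used in (b), and \eqref{eq:dettensor} for $V'\otimes V$. Here $V$ has a complex filtration and rank $v$, and $V'$ is a real complex of even rank $v'$. Both isomorphisms are compatible with exact triangles in $V$. So each changes the orientation by $\eta^{v/2}$, where $\eta$ is the sign for $V=\C$. In the first case $\eta$ is a universal constant. In the second, $\eta=(-1)^{v'/2}$, the sign of the shuffle comparing $V'\otimes\C$ with $V'\oplus V'$. The ranks depend only on $(n,\beta)$.
\end{proof}

For even $(n,\beta)$ we multiply the orientation by $\pm1$ so that, at every real point with a complex filtration, it is
\begin{equation}\label{eq:norm}
o=(-1)^{n/2}o_\C.
\end{equation}
If there is no such point, the sign will not matter. For $\beta=0$, this normalization gives the same fixed point contributions as those found for Levine's orientation in \cite[\S3.5]{LV}.

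\subsection{The invariants}
Vector bundles have Pontryagin classes $p_i\in H^{4i}(-,\sW)$ in Witt sheaf cohomology \cite{An,L2}. The total class is multiplicative. It equals $1$ for a line bundle and $1+e(V)^2$ for a bundle $V$ of rank two. So $p_i(\tau(A))$ is defined for $\tau(A)=R\pi_*(F\otimes A)$. Since $K_0(X)$ is generated by line bundles, these tautological classes are all defined over $\Z$.

\begin{defn}
Let $[\sM_k]^\vir$ be the virtual class of \cite{L1} in Witt sheaf Borel-Moore homology, untwisted by the orientation above. For an insertion $\gamma$ of degree $2|\beta|$, set $\tilde I_{n,\beta}(\gamma)=\deg_k(\gamma\cap[\sM_k]^\vir)\in W(k)$.
\end{defn}

\section{Reduction to the real locus}\label{sec:real}

The virtual class of \cite{L1} is defined for the sphere spectrum, and hence for every motivic ring spectrum $\sE$. Degrees of oriented classes are defined if $\sE$ is $\mathrm{SL}^c$-oriented, that is, has Thom classes for bundles with oriented determinant. We use three such spectra.
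\begin{itemize}
\item Witt sheaf cohomology over $k$.
\item Rational singular cohomology of real points, over $\R$. We write $[Y(\R)]^\vir$ for the virtual class in this theory. It lies in the Borel-Moore homology of $Y(\R)$.
\item The Witt theory spectrum $\mathrm{KW}$ over $\Z$ of Calm\`es, Harpaz and Nardin \cite{CHN}. It is stable under base change and represents symmetric Witt groups of regular schemes. In particular $\mathrm{KW}^{0,0}(\Z)=W(\Z)=\Z$ and $\mathrm{KW}^{0,0}(k)=W(k)$.
\end{itemize}

\begin{lem}\label{lem:integer}
Let $Y$ be a projective $\Z$-scheme with a perfect obstruction theory $E$ over $\Z$. Let $V$ be a vector bundle of the same rank as $E$, with an orientation of $\det E\otimes\det V$. Then $\int_{[Y(\R)]^\vir}e(V)$ is an integer, and its image in $W(k)$ is $\deg_k(e(V)\cap[Y_k]^\vir)$.
\end{lem}

\begin{proof}
We first check that the virtual class commutes with base change from $\Z$. It is defined in \cite{L1} after replacing $Y$ by a Jouanolou cover. Then $Y$ is closed in a smooth affine scheme $A$, with ideal $J$, and the obstruction theory is $E_1\to\Omega_A|_Y$ for a surjection $E_1\to J/J^2$. The class is the restriction to the zero section of the class of the normal cone in $E_1^\vee$.

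Replace $A$ by an \'etale neighbourhood of $Y$ over which $E_1$ extends, and lift the surjection to $J$. After shrinking $A$, the scheme $Y$ is the zero locus of a section $s$ of $E_1^\vee$. We call $(A,s)$ a \emph{chart}. Deformation to the normal cone identifies the virtual class with the pullback by $s$ of the Thom class, with supports in $Y$. This description commutes with every base change.

Next we compare degrees in different theories over $k$. For the sphere spectrum, $e(V)\cap[Y_k]^\vir$ is a Borel-Moore class of degree zero with a twist of rank zero. At the generic point of a variety of positive dimension, the group of such classes vanishes by Morel's connectivity theorem \cite{Mo}. By localization and noetherian induction, our class is a sum of classes pushed forward from closed points.

At each of these points, trivialize the twist compatibly with its orientation. Pushing forward to $k$ gives an element $\delta_k$ of $\pi_{0,0}(\mathbb S_k)=\mathrm{GW}(k)$. Thom isomorphisms of trivial bundles are the canonical ones. So the degree in any $\mathrm{SL}^c$-oriented theory is the image of $\delta_k$ under the unit map.

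Now let $N\in\mathrm{KW}^{0,0}(\Z)=\Z$ be the degree over $\Z$. By base change, the image of $\delta_k$ in $W(k)$ is $N$. This image is also the degree in Witt sheaf cohomology. For $k=\R$, the integral in the statement is the signature of $\delta_\R$, which is $N$.
\end{proof}

\begin{prop}\label{prop:real}
The number $\int_{[\sM(\R)]^\vir}\gamma$, formed with topological Pontryagin classes, is an integer. Its image in $W(k)$ is $\tilde I_{n,\beta}(\gamma)$.
\end{prop}

\begin{proof}
We work on one connected component of $\sM$. Each $\tau(A)$ is a difference of vector bundles. So we may take $\gamma$ to be a monomial in classes $p_i(V)$, where $V$ is a vector bundle of rank $N\ge2i$.

Let $G$ be the Grassmannian of planes in $\Z^{N-2i+2}$ and $\sU$ its dual tautological bundle. The line bundles $\det(\sU\otimes V)$ and $\omega_G$ agree modulo squares. We have $e(\sU\otimes V)=e(\sU)^2-e(V)^2$ if $V$ has rank two \cite[\S9]{L2}. The $\mathrm{SL}_2$-splitting principle \cite{An,L2} then gives
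\[
e(\sU\otimes V)=\sum_j(-1)^jp_j(V)\,e(\sU)^{N-2j}.
\]
For degree reasons, only the term $j=i$ survives pushforward along $G$. The bundle $\sU^{\oplus(N-2i)}$ has a section with a single transverse zero over $\Z$. We orient so that this zero counts as $1$. Thus $(-1)^ip_i(V)$ is the pushforward of $e(\sU\otimes V)$. The same computation holds on real points.

Apply Lemma~\ref{lem:integer} to the product of $\sM$ with one Grassmannian for each factor of $\gamma$.
\end{proof}

\section{The equivariant vertex measure}\label{sec:vertex}

\subsection{Real localization}
From now on we work over $\R$. Choose a coordinate $x_i$ on the $i$th factor of $X_\C$ in which conjugation is $x_i\mapsto1/\bar x_i$. Let $T$ be the image of $\mathrm{SO}_2^3$ in $\mathrm{PGL}_2^3$. Its group of real points is $U(1)^3$, acting by scaling the $x_i$. Line bundles are linearized for a finite cover of $T$, which suffices for rational cohomology.

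We have $H^*_T(\mathrm{pt})=\Q[t_1,t_2,t_3]$, where the $t_i$ are the tangent weights at the origin. We write characters as Laurent polynomials or series in the $x_i$. For a character $P$, let $P_0$ be its constant term and $\bar P$ its dual. If $P$ is a Laurent polynomial, let $e(P)$ be the Euler class of $P-P_0$.

Let $V$ be a perfect complex of real representations with $V^T$ acyclic, and let $o$ orient $\det V$. Choose an invariant complex structure on the cohomology of $V$, with character $P$. Put $e(V,o)=\pm e(P)$, with the sign $+$ exactly when $o$ is the complex orientation. This is independent of the choice and multiplicative in exact triangles.

\begin{lem}\label{lem:loc}
Suppose that $\sM(\R)^T$ is finite and that $\T_Z^T$ is acyclic at each of its points. Then for $\gamma\in H_T^*(\sM(\R))$,
\[
\int_{[\sM(\R)]^\vir}\gamma=\sum_{Z\in\sM(\R)^T}\frac{\gamma|_Z}{e(\T_Z,o)}\quad\in\Q[t_1,t_2,t_3].
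\]
\end{lem}

\begin{proof}
This is a real form of the virtual localization of \cite{GP,L3}. The Borel construction of \cite{L3} lifts the virtual class to equivariant homology. The orientation is invariant because $T(\R)$ is connected. By the topological localization theorem, the class equals $\sum c_Z[Z]$ for rational functions $c_Z$, and $c_Z$ can be computed in any invariant neighbourhood of $Z$.

Since $T$ is linearly reductive, such a neighbourhood has an equivariant chart $(A,s)$ in which $A$ has tangent space $h^0(\T_Z)$ at $Z$ and $s$ takes values in $h^1(\T_Z)$. The virtual class pushes forward to $e(h^1)\cap[A(\R)]$. Restricting to $Z$ gives $c_Z\,e(h^0)=e(h^1)$.
\end{proof}

\subsection{Vertex and edge characters}
The fixed points $v$ and invariant lines $C$ of $X_\C$ are the vertices and edges of a cube. Conjugation acts antipodally, so $C\cap\bar C=\emptyset$. Let $\Gamma$ be the union of the edges. Let $U_v\cong\C^3$ be the chart at $v$, and put $U_C=U_v\cap U_{v'}$ if $C$ joins $v$ and $v'$. No other intersection of charts meets $\Gamma$. So a complex $H$ supported on $\Gamma$ has a functorial \v Cech triangle
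\begin{equation}\label{eq:cech}
R\Gamma(X_\C,H)\to\bigoplus_vR\Gamma(U_v,H)\to\bigoplus_CR\Gamma(U_C,H).
\end{equation}

A fixed subscheme $Z\in\sM(\C)$ is supported on $\Gamma$ and is given by a monomial ideal on each chart. There are finitely many of these. The next lemma is a local version of a result of \cite[\S4]{MNOP1}.

\begin{lem}\label{lem:acyclic}
For $Z\in\sM(\C)^T$, the complexes $R\Gamma(U_v,\sH_Z)^T$, $R\Gamma(U_C,\sH_Z)^T$ and $\T_Z^T$ are acyclic.
\end{lem}

\begin{proof}
Let $I$ be the ideal of $Z$ on $U_v$ or $U_C$. Its Taylor resolution has a basis indexed by the non-empty subsets of a set of monomial generators. Each basis element has the weight of the corresponding least common multiple, and $I$ is one-dimensional in that weight. Hence $R\Hom(I,I)^T$ is the cochain complex of a simplex. Its cohomology is spanned by the identity. This proves the first two claims, and \eqref{eq:cech} gives the third.
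\end{proof}

Let $h$ be a class in the Grothendieck group of equivariant coherent sheaves on $X_\C$ supported on $\Gamma$. Write $z_1,z_2,z_3$ for the coordinates on $U_v$, so that $z_i=x_i^{\pm1}$, and $C_i$ for the $i$th axis. By d\'evissage there are unique Laurent polynomials $\Vx_v(h)$ and $\Ed_{C_i}(h)$, the latter not involving $z_i$, with
\begin{equation}\label{eq:VE}
\begin{aligned}
\chi(U_v,h)&=\Vx_v(h)+\sum_i\Ed_{C_i}(h)\sum_{a\ge0}z_i^a,\\
\chi(U_{C_i},h)&=\Ed_{C_i}(h)\sum_{a\in\Z}z_i^a.
\end{aligned}
\end{equation}
By \eqref{eq:cech}, $\chi(X_\C,h)=\sum_v\Vx_v(h)+\sum_C\Ed_C(h)$. For the conjugate class $\bar h$ we have $\Vx_v(\bar h)=\overline{\Vx_{\bar v}(h)}$ and $\Ed_C(\bar h)=\overline{\Ed_{\bar C}(h)}$.

\begin{lem}\label{lem:ranks}
Let $f,g$ be supported on $\Gamma$, and put $h=g+g^\vee-f^\vee g$. Then $\rk\Vx_v(h)=0$ and $\rk\Ed_C(h)=2\rk\Ed_C(g)$ for all $v$ and $C$.
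\end{lem}

\begin{proof}
The character of the derived fibre of $g$ at $v$ is
\[
\Vx_v(g)\prod_i(1-z_i)+\sum_i\Ed_{C_i}(g)\prod_{j\ne i}(1-z_j).
\]
Taking fibres commutes with duals and products. Inverting the variables shows that $\rk\Vx_v(g^\vee)=-\rk\Vx_v(g)$ and $\rk\Ed_C(g^\vee)=\rk\Ed_C(g)$. When the product of two such expressions is put in the same form, every term in every coefficient retains a factor $1-z_j$. So $\Vx_v(f^\vee g)$ and $\Ed_C(f^\vee g)$ have rank zero.
\end{proof}

For fixed $Z$, put $\Vx_v(Z)=\Vx_v([\sH_Z])$ and $\Ed_C(Z)=\Ed_C([\sH_Z])$. These are the vertex and edge characters of \cite[\S4]{MNOP1}. Thus $1/e(\Vx_v(Z))$ is the equivariant vertex measure of the three-dimensional partition of $Z$ at $v$. Also $\Ed_C(Z)$ is the tangent space of $\Hilb(\C^2)$ at the cross-section of $Z$ along $C$.

By Lemma~\ref{lem:acyclic} these characters have no constant term. By Lemma~\ref{lem:ranks} with $g=f$ they have even rank. So if $Z$ is real, the product
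\[
\mathsf w(Z)=\prod_{\{v,\bar v\}}\frac1{e(\Vx_v(Z))}\prod_{\{C,\bar C\}}\frac1{e(\Ed_C(Z))},
\]
taken over the four pairs of vertices and the six pairs of edges, does not depend on the choice of representatives.

\subsection{The sign of a fixed point}

\begin{prop}\label{prop:sign}
Let $Z\in\sM(\R)^T$. Then $\sO_Z$ has an equivariant complex filtration, and $1/e(\T_Z,o_\C)=\mathsf w(Z)$.
\end{prop}

\begin{proof}
Number the six pairs of edges. Filter $\sO_Z$ by the subsheaves of sections supported on the first $j$ pairs. Each graded piece is supported on a disjoint union $C\sqcup\bar C$, so it is $\nu_*$ of its part on $C$. This is the required filtration. It induces an equivariant complex filtration of $\sH_Z$, with pieces $\nu_*G_j$ supported on $\Gamma$ and with class $h$ as in \eqref{eq:h}.

Call a vertex \emph{positive} if an even number of its coordinates are $\infty$, and \emph{negative} otherwise. Conjugation exchanges the two kinds, and each edge contains exactly one negative vertex. Call one edge of each conjugate pair positive and the other negative. Let $P^+$ be the sum of the $\Vx_v(h)$ and $\Ed_C(h)$ over positive $v$ and $C$, and define $P^-$ likewise. Since $[\sH_{Z,\C}]=h+\bar h$,
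\begin{equation}\label{eq:P}
\chi(X_\C,h)=P^++P^-,\qquad\mathsf w(Z)^{-1}=e(P^+)\,e(\overline{P^-}).
\end{equation}

The filtration respects the splitting of $\T_Z$ into moving and fixed parts. With the orientation given by the filtration, the moving part has Euler class $e(P^+)e(P^-)$. The fixed part $\T_Z^T$ is acyclic, but its graded pieces need not be. The filtration gives it $(-1)^\delta$ times the trivial orientation, for some $\delta$. Therefore
\begin{equation}\label{eq:delta}
e(\T_Z,o_\C)=(-1)^\delta e(P^+)\,e(P^-).
\end{equation}

To find $\delta$, direct the edges compatibly with conjugation, and take Galois invariants and $T$-invariants in \eqref{eq:cech}. This gives a triangle of filtered real complexes
\[
\T_Z^T\to\bigoplus_{v\text{ positive}}R\Gamma(U_v,\sH_{Z,\C})^T\to\bigoplus_{C\text{ positive}}R\Gamma(U_C,\sH_{Z,\C})^T.
\]
Its $j$th graded piece is the fixed part of the triangle \eqref{eq:cech} for $G_j$. So $o_\C$ is determined by the complex orientations of all the $R\Gamma(U,G_j)^T$, where $U$ runs over all $U_v$ and $U_C$.

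On the other hand, for positive $U$, the summand $R\Gamma(U,\sH_{Z,\C})^T$ has its own complex structure, and its filtration is linear for this structure. Its graded pieces are then
\[
R\Gamma(U,G_j)^T\oplus\overline{R\Gamma(\bar U,G_j)^T}.
\]
The summand is acyclic by Lemma~\ref{lem:acyclic}, so the complex orientations of these pieces multiply to the trivial orientation. The two complex structures differ by conjugation on the negative charts. Using \eqref{eq:VE}, we may therefore take
\[
\delta=\sum_{v\text{ negative}}\chi(U_v,h)_0+\sum_{C\text{ negative}}\chi(U_C,h)_0=(P^-)_0+\sum_{\text{all }C}\Ed_C(h)_0.
\]
The last sum equals $\sum_{C\text{ positive}}\Ed_C(Z)_0=0$, so $\delta=(P^-)_0$.

Finally, $e(P^-)=(-1)^{\rk P^--(P^-)_0}e(\overline{P^-})$. By \eqref{eq:P} and \eqref{eq:delta},
\[
e(\T_Z,o_\C)=(-1)^{\rk P^-}\mathsf w(Z)^{-1},
\]
and $\rk P^-$ is even by Lemma~\ref{lem:ranks}.
\end{proof}

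\begin{theorem}\label{thm:vertex}
If $(n,\beta)$ is not even, then all $\tilde I_{n,\beta}(\gamma)$ vanish. If it is even, then for every $\gamma\in H^*_T(\sM(\R))$,
\[
\int_{[\sM(\R)]^\vir}\gamma=(-1)^{n/2}\sum_{Z\in\sM(\R)^T}\gamma|_Z\,\mathsf w(Z).
\]
When $\gamma$ is a homogeneous lift of an insertion of degree $2|\beta|$, this is an integer with image $\tilde I_{n,\beta}(\gamma)$ in $W(k)$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:real}, Lemmas~\ref{lem:loc} and~\ref{lem:acyclic}, Proposition~\ref{prop:sign} and \eqref{eq:norm}. If $(n,\beta)$ is not even, no real point has a complex filtration, so there is no real fixed point.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Part (1) is contained in Theorem~\ref{thm:vertex}. For part (2), fix an even integer $d\ge0$, and take $S_0=\{x_3=0\}$ and $S_\infty=\{x_3=\infty\}$.

\subsection{The boundary condition}
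The scheme $\Hilb^d(S)$ is a smooth projective rational variety whose canonical bundle is a square. So its real locus is a connected orientable manifold. The open set of subschemes without real points is connected, since $S(\C)\setminus S(\R)$ is. It is locally isomorphic to $\Hilb^{d/2}(S)(\C)$. The resulting complex orientations agree, because conjugation preserves orientation in even complex dimension. Hence the orientation described in the Introduction exists.

Let $K=\Q(t_1,t_2)$. Let $\sF$ be the cohomology of $\Hilb^d(S)(\C)$, equivariant for the first two factors of $T$, with scalars extended to $K$. The classes $[\xi]$ of the fixed points form a basis. Let $b\colon\sF\to K$ be integration over the real locus. By localization,
\begin{equation}\label{eq:b}
b([\xi])=\begin{cases}e(T_\xi)/e(T_{\xi'})&\text{if }\xi=\xi'\sqcup\overline{\xi'},\\0&\text{if $\xi$ is not real,}\end{cases}
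\end{equation}
where $T_\xi$ and $T_{\xi'}$ are the complex tangent spaces of the Hilbert schemes.

\subsection{Two generating series}
We treat the two kinds of insertion differently. Let $\delta$ denote any polynomial over $K$ in the classes $\ch_j\tau_0(B')$, where $j\ge0$ and $B'$ is an equivariant class on $S_\C$. It defines a class on each $\sN_{m,\alpha}$, and on each $\sM(\R)\subset\sM(\C)$.

Next fix finitely many integers $j_i\ge1$ and real equivariant line bundles $B_i$ on $S$. With formal variables $s_i$, put
\[
\theta=\sum_is_i\ch_{2j_i}\tau(B_i),\qquad\theta^\flat=\sum_is_i\ch_{2j_i}\bigl(2\tau(B_i)-\tau_\infty(B_i)\bigr),
\]
on $\sM(\R)$ and $\sN_{m,\alpha}$ respectively. The third factor of $T$ acts trivially on $B'$ and $B_i$.

For a ring $R$, let $\Lambda(R)=R((y))[[Q_1,Q_2,s]]$. For $\alpha=(\alpha_1,\alpha_2,d)$ write $Q^\alpha=Q_1^{\alpha_1}Q_2^{\alpha_2}$. Since $\sN_{m,\alpha}$ is proper, the series
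\[
\Rel(\delta)=\sum_{m,\alpha}y^mQ^\alpha\,\ev_*\bigl(\delta\exp(\theta^\flat)\cap[\sN_{m,\alpha}]^\vir\bigr)
\]
lies in $\sF\otimes\Lambda(K[t_3])$.

A \emph{cap} is a $T$-fixed subscheme $Y\subset X_\C$ of dimension at most one which, near $S_\infty$, coincides with $\xi_Y\times\P^1$ for some $\xi_Y\in\Hilb^d(S)$. The caps are the fixed points of the relative moduli spaces at which the target is not expanded. They contribute
\[
\Bare(\delta)=\sum_Yy^{\chi(\sO_Y)}Q^{[Y]}\,\frac{(\delta\exp(\theta^\flat))|_Y}{e(\T_Y)}\,[\xi_Y]
\]
to $\Rel(\delta)$. We expand rational functions at $t_3=\infty$, so that this series lies in $\sF\otimes\Lambda(K((t_3^{-1})))$.

\begin{lem}\label{lem:bare}
Put $n=2m-d$ and $\beta=(2\alpha_1,2\alpha_2,d)$. The coefficient of $y^mQ^\alpha$ in $b(\Bare(\delta))$ is
\[
(-1)^{n/2}\int_{[\sM_{n,\beta}(\R)]^\vir}\delta\exp(\theta).
\]
In particular, $b(\Bare(\delta))\in\Lambda(K[t_3])$.
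\end{lem}

\begin{proof}
Sending $Y$ to $Z=Y\cup\bar Y$ is a bijection from caps with $\xi_Y$ real to real fixed subschemes with $\beta_3=d$. Its inverse takes the closure of $Z\setminus S_\infty$. Since $Y\cap\bar Y=\xi_Y\times\P^1$,
\[
[\sO_Z]=[\sO_Y]+[\sO_{\bar Y}]-[\sO_{\xi_Y\times\P^1}].
\]
This gives the stated values of $n$ and $\beta$. It also gives $\theta|_Z=\theta^\flat|_Y$, because the characters of $\tau(B_i)$ at $Y$ and $\bar Y$ are dual and so have the same even Chern characters. As $Z$ and $Y$ agree near $S_0$, we have $\delta|_Z=\delta|_Y$.

The vertex characters of $Y$ on $S_\infty$ vanish. The characters of its four edges in the third direction add up to $T_{\xi_Y}$. Hence
\[
e(\T_Y)=e(T_{\xi_Y})\prod_{v\in S_0}e(\Vx_v(Z))\prod_{C\subset S_0}e(\Ed_C(Z)).
\]
By \eqref{eq:b}, $b([\xi_Y])/e(\T_Y)=\mathsf w(Z)$, while caps with non-real boundary contribute zero. Apply Theorem~\ref{thm:vertex}.
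\end{proof}

\begin{lem}\label{lem:rubber}
There is an invertible operator $\Phi$ on $\sF\otimes\Lambda(K[[t_3^{-1}]])$, independent of $\delta$ and congruent to the identity modulo $t_3^{-1}$, such that $\Rel(\delta)=\Phi\,\Bare(\delta)$.
\end{lem}

\begin{proof}
This is the relative localization formula \cite{MNOP2,OP}; we check that the insertions are compatible with it. A point with expanded target that is fixed by the third factor of $T$ is a union $Y\cup_\xi Y'$. Here $Y\subset X_\C$ is invariant and transverse to $S_\infty$, and $Y'$ lies in a rubber moduli space over $S$, with boundaries $\xi$ and $\xi_\infty$. The third factor acts trivially on the rubber space. Smoothing the junction contributes $1/(-t_3-\psi)$, where $\psi$ is the cotangent class of the rubber.

The class $\delta$ depends only on $Y$. In $K$-theory,
\[
2[\sO_{Y\cup Y'}]-[\sO_{\xi_\infty}]=\bigl(2[\sO_Y]-[\sO_\xi]\bigr)+\bigl(2[\sO_{Y'}]-[\sO_\xi]-[\sO_{\xi_\infty}]\bigr).
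\]
So $\theta^\flat$ is its value on $Y$ plus a class $\theta'$ on the rubber space, which does not involve $t_3$. Thus $\Rel(\delta)=\Phi\,\Bare(\delta)$ with
\[
\Phi(a)=a+\sum_{m,\alpha}y^{m-d}Q^\alpha\,\ev_{\infty*}\Bigl(\frac{\exp(\theta')\,\ev_0^*a}{-t_3-\psi}\cap[\text{rubber}_{m,\alpha}]^\vir\Bigr).
\]
Every term of the sum is divisible by $t_3^{-1}$. Those with $\alpha_1=\alpha_2=0$ have $m>d$, so $\Phi$ is invertible.
\end{proof}

\subsection{Rigidity}

\begin{prop}\label{prop:rigid}
We have $b\circ\Phi=b$.
\end{prop}

\begin{proof}
For $\alpha=(0,0,d)$, the space $\sN_{m,\alpha}$ is empty if $m<d$. For $m=d$ it is $\Hilb^d(S)$ with its fundamental class \cite{OP}. On this space $\tau_0(B')$ is the usual tautological class of $B'$.

Take for $B'$ the structure sheaves of the four fixed points of $S$. The characters of the $\tau_0(B')$ at a fixed point $\xi$ determine the four partitions of $\xi$. So for each $\xi$ there is a polynomial $\delta_\xi$ over $K$ whose class on $\Hilb^d(S)$ is $[\xi]$. Modulo $Q_1,Q_2,s$ we then have
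\[
\Rel(\delta_\xi)=y^d\bigl([\xi]+O(y)\bigr).
\]
It follows that the $\Rel(\delta_\xi)$ form a basis of $\sF\otimes\Lambda(K[t_3])$ over $\Lambda(K[t_3])$.

By Lemmas~\ref{lem:bare} and~\ref{lem:rubber}, the functional $b\Phi^{-1}$ takes this basis into $\Lambda(K[t_3])$. So for $a\in\sF$, every coefficient of $b\Phi^{-1}(a)-b(a)$ is a polynomial in $t_3$. By Lemma~\ref{lem:rubber} it also lies in $t_3^{-1}K[[t_3^{-1}]]$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Proposition~\ref{prop:rigid}, $b(\Rel(\delta))=b(\Bare(\delta))$. So Lemma~\ref{lem:bare} gives the equivariant identity
\begin{equation}\label{eq:equiv}
\int_{[\sM_{n,\beta}(\R)]^\vir}\delta\exp(\theta)=(-1)^{n/2}\,b\Bigl(\ev_*\bigl(\delta\exp(\theta^\flat)\cap[\sN_{m,\alpha}]^\vir\bigr)\Bigr).
\end{equation}
The total Pontryagin class of a real virtual bundle $V$ is, rationally,
\[
\exp\Bigl(\sum_{j\ge1}(-1)^{j-1}(2j-1)!\,\ch_{2j}V_\C\Bigr).
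\]
All points of $\P^1_\C$ have the same class in $K$-theory. So for $A=B\boxtimes\sO+B'\boxtimes\sO_{\mathrm{pt}}$, the complexification of $\tau(A)$ is $\tau(B)+\tau_0(B')$.

Thus, on $\sM(\R)$, the insertion $\gamma$ is a rational combination of coefficients of series $\delta\exp(\theta)$, where each $\delta$ is a monomial. The same combination of coefficients of $\delta\exp(\theta^\flat)$ is $\gamma^\flat$. Take this combination in \eqref{eq:equiv}, set $t_1=t_2=t_3=0$, and apply Proposition~\ref{prop:real}.
\end{proof}

\section{Point insertions}\label{sec:points}

\subsection{The capped vertex}
Let $\mathsf W_{\lambda^1\lambda^2\lambda^3}(t_1,t_2,t_3)$ be the generating series in $y$ of the equivariant vertex measure, over three-dimensional partitions with legs $\lambda^1,\lambda^2,\lambda^3$, counted by normalized volume \cite{MNOP1}. By \cite[Theorem 1]{MNOP2},
\begin{equation}\label{eq:W0}
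\mathsf W_{\emptyset\emptyset\emptyset}=M(-y)^{-2-\sum_{i\ne j}t_i/t_j}.
\end{equation}
For a partition $\lambda$, put $\epsilon_\lambda(a,a')=y^{|\lambda|}/e(T_\lambda\Hilb(\C^2))$, where $\C^2$ has tangent weights $a,a'$. For a partition $\mu$, let $\ell(\mu)$ be its length and $\mathfrak z(\mu)$ the order of the centralizer of a permutation of cycle type $\mu$.

Let $\mathsf C_{\mu^1\mu^2\mu^3}(t_1,t_2,t_3)$ be the reduced capped DT vertex of \cite[\S2.3]{MOOP}, in the variable $y$. We use the following known facts.
\begin{enumerate}
\item[(i)] There are reduced rubber series $\Psi_{\lambda\mu}(t;a,a')$ for $|\lambda|=|\mu|$, homogeneous of degree $|\mu|-\ell(\mu)$ in $t,a,a'$, such that
\[
\mathsf C_{\mu^1\mu^2\mu^3}=\sum_{\lambda^1,\lambda^2,\lambda^3}\frac{\mathsf W_{\lambda^1\lambda^2\lambda^3}}{\mathsf W_{\emptyset\emptyset\emptyset}}\prod_{i=1}^3\epsilon_{\lambda^i}(t_j,t_l)\,\Psi_{\lambda^i\mu^i}(t_i;t_j,t_l),
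\]
where $j<l$ are the indices other than $i$, and
\[
\sum_\lambda\Psi_{\lambda\mu}(t;a,a')\,\epsilon_\lambda(a,a')\,\Psi_{\lambda\mu'}(-t;a,a')=\delta_{\mu\mu'}\frac{(-1)^{|\mu|-\ell(\mu)}y^{|\mu|}}{\mathfrak z(\mu)(aa')^{\ell(\mu)}}.
\]
These are the localization formulas for the capped vertex and for the tube $\C^2\times\P^1$; see \cite[\S2.4]{MOOP} and \cite{OP}.
\item[(ii)] The series $y^{-\sum|\mu^i|}\mathsf C_{\mu^1\mu^2\mu^3}$ is a rational function of $y$. At $y=-e^{iu}$ it is a constant multiple of $u^{\sum(|\mu^i|+\ell(\mu^i))}$ times the capped Gromov-Witten vertex, which is a series in $u^2$ \cite[Proposition 2]{MOOP}.
\item[(iii)] This rational function is a Laurent polynomial, by Maulik and Ranganathan \cite{MR}.
\end{enumerate}
In the proof of Theorem~\ref{thm:points}, fact (iii) is needed only to pass from a rational function to a Laurent polynomial.

\subsection{The tetrahedron}
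The quotient of the edge graph of the cube by conjugation is the edge graph of a tetrahedron. Label its vertices by the tangent weights at the positive vertices of the cube:
\[
(t_1,t_2,t_3),\quad(t_1,-t_2,-t_3),\quad(-t_1,t_2,-t_3),\quad(-t_1,-t_2,t_3).
\]
The labels at the two ends of an edge $C$ agree in exactly one position, the \emph{direction} of $C$. Let $n_C$ be the product of the other two entries, at either end.

A \emph{marking} assigns a partition $\mu_C$ to each edge, so that the sizes on the two edges of direction $i$ add up to $\beta_i/2$. It determines a capped vertex $\mathsf C_v(\mu)$ at each vertex. If $d_1,d_2,d_3$ are the sizes at the first vertex, put
\[
\vartheta(\mu)=d_1t_2t_3+d_2t_1t_3+d_3t_1t_2.
\]
Define
\begin{equation}\label{eq:R}
R_\beta(q)=q^{-|\beta|}\sum_\mu\vartheta(\mu)^{|\beta|/2}\prod_C\mathfrak z(\mu_C)\,n_C^{\ell(\mu_C)}\prod_v\mathsf C_v(\mu)\Big|_{y=-q^2}.
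\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Put $r=|\beta|/2$ and $y=-q^2$. On $\sM(\R)$, the class $\wp$ lifts to $\ch_2$ of the restriction of $\sI$ to the origin of $X_\C$. At a fixed point whose cross-sections form the marking $\lambda$, this lift equals $-\vartheta(\lambda)$ \cite[\S2.4.2]{MOOP}.

For a real fixed point, $n/2$ is the sum of the normalized volumes at the four positive vertices and of the six sizes $|\lambda_C|$. The four series \eqref{eq:W0} multiply to $M(q^2)^{-8}$, since the terms $t_i/t_j$ cancel. By Theorem~\ref{thm:vertex}, the series of Theorem~\ref{thm:points} is the image of the integer series
\begin{equation}\label{eq:baresum}
M(q^2)^{-8}\sum_\lambda(-\vartheta(\lambda))^r\prod_C\epsilon_{\lambda_C}\prod_v\frac{\mathsf W_v(\lambda)}{\mathsf W_v(\emptyset)}.
\end{equation}

The weights at the two ends of an edge are $(t;a,a')$ and $(t;-a,-a')$. By homogeneity,
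\[
\Psi_{\lambda\mu}(-t;a,a')=(-1)^{|\mu|-\ell(\mu)}\Psi_{\lambda\mu}(t;-a,-a'),
\]
and $\epsilon_\lambda$ is the same at both ends. Inverting the matrix identity for the tube in (i) therefore gives
\[
\sum_\mu\epsilon_\lambda\Psi_{\lambda\mu}(t;a,a')\cdot\frac{\mathfrak z(\mu)(aa')^{\ell(\mu)}}{y^{|\mu|}}\cdot\epsilon_{\lambda'}\Psi_{\lambda'\mu}(t;-a,-a')=\delta_{\lambda\lambda'}\,\epsilon_\lambda.
\]
Substitute this for each edge factor in \eqref{eq:baresum}. Since $\vartheta$ depends only on the sizes of the partitions, (i) assembles the result into capped vertices. As $(-1)^ry^{-r}=q^{-|\beta|}$, we obtain $M(q^2)^{-8}R_\beta(q)$.

In particular, $R_\beta$ is independent of the $t_i$ and lies in $\Z((q^2))$. It is a rational function by (ii), and a Laurent polynomial by (iii). Each $\mu_C$ occurs at two vertices, so (ii) shows that $y^{-2r}\prod_v\mathsf C_v(\mu)$ is invariant under $y\mapsto y^{-1}$. Hence $q^{-|\beta|}R_\beta$ is invariant under $q\mapsto q^{-1}$.
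\end{proof}

\begin{exa}
For $\beta=(2,2,2)$ only the partitions $\emptyset$ and $(1)$ occur. Put $z=y+2+y^{-1}$, and divide the capped vertex by $y/(t_jt_l)$ for each non-empty leg $i$. For one leg, for the legs $1,2$, and for three legs, the results are
\[
1,\qquad1+\frac{t_3}{t_1+t_2}z,\qquad1+\Bigl(\frac{t_1}{t_2+t_3}+\frac{t_2}{t_1+t_3}+\frac{t_3}{t_1+t_2}\Bigr)z+z^2.
\]
Indeed, with $c$ legs the result is a polynomial in $z$ of degree at most $c-1$, by (ii) and (iii). By (ii), its connected part is divisible by $z^{c-1}$. The leading coefficient is the vertex measure of the union of the $c$ axes.

The eight markings are the four triangles and the four stars of the tetrahedron. Adding their contributions, for instance at $(t_1,t_2,t_3)=(1,2,4)$, gives
\[
R_{(2,2,2)}=q^6(6+4z^2-z^3)=(1-q^2)^4(1+q^2)^2+6q^6.
\]
\end{exa}

\end{document}
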